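# Square-root law for the Petermann factor in networks of chaotic cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Petermann factor $K$, which multiplies the quantum limit of a laser linewidth, is calculated for an arbitrary network of coupled chaotic cavities. Exact finite-dimensional integrals are obtained for the average of $K$ when time-reversal symmetry is broken, and for its full distribution when that symmetry is preserved. They hold for any decay rate, any couplings and any set of scattering channels. For large conductances and decay rates near the laser threshold, $K$ is of order $\sqrt{N_{\rm eff}}$ in both symmetry classes, where $N_{\rm eff}$ is an explicit functional of the slowest classical diffusion mode. For one cavity with ideal leads $N_{\rm eff}$ is the number of channels. For a diffusive wire of dimensionless conductance $G$ it is $64G/\pi^2$.

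---

Spontaneous emission sets a lower limit to the linewidth of a laser [1]. In an open resonator this limit is multiplied by the Petermann factor [2,3]

$$K=\frac{|v|^2|\tilde v|^2}{|\tilde v^\dagger v|^2}\ge1,\tag{1}$$

where $v$ and $\tilde v$ are the right and left eigenvectors of the lasing mode.

Frahm, Schomerus, Patra and Beenakker [4,5] obtained the average $\langle K\rangle$ at given decay rate $\Gamma$ for one chaotic cavity with broken time-reversal symmetry ($\beta=2$). At threshold it grows as the square root of the number of channels. With time-reversal symmetry ($\beta=1$), the usual case in optics, their simulations suggested a smaller exponent. Fyodorov and Osman [6] later found the distribution of $K$ in both classes for a single channel (see ref. [7] for a review). The distribution is also known for Ginibre matrices [8] and, from the work of Akemann, Fyodorov and Savin [9], for Gaussian complex symmetric matrices.

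None of these systems has spatial structure. A random laser does, and its threshold is set by the slowest diffusion mode [10]. Resonance widths in extended samples have been studied with the non-linear $\sigma$-model [11–13], and mode overlaps have been measured [14]. We know of no non-perturbative calculation of $K$ for such a sample.

The question taken up here is what replaces the number of channels when the geometry is arbitrary. We answer it for any finite network of chaotic cavities, the standard lattice model of a disordered medium. The exact results are eqs. (17) and (31), and their limits for large conductance are eqs. (25) and (34). At threshold they give

$$\frac{\langle K\rangle}{\sqrt{N_{\rm eff}}}\to\sqrt{\frac2\pi}\quad(\beta=2),\qquad \frac{\langle K\rangle}{\sqrt{N_{\rm eff}}}\to\frac{\pi+2\sqrt2}{2\sqrt\pi\,(1+\sqrt2)}\quad(\beta=1),\tag{2}$$

with $N_{\rm eff}$ defined in eq. (6). We use Fyodorov's Kac–Rice approach [15], which was applied to a structureless ensemble in ref. [9]. For a network it reduces the non-compact part of the problem to a classical flux balance with positive weights, so no analytic continuation is needed.

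Our model is an open version of Wegner's orbital model [11,16]. There are $n$ cavities with $M$ modes each. The closed system is a Gaussian matrix $H$ of $n\times n$ blocks, real symmetric for $\beta=1$ and complex Hermitian for $\beta=2$. Each diagonal block is a GOE or GUE matrix with off-diagonal variance $1/M$, so one cavity has mode spacing $\Delta=\pi/M$. The elements of $H_{jk}$, $j\ne k$, have variance $\gamma_{jk}/2M^2$, where $2\gamma_{jk}$ is the dimensionless conductance of the bond. We set $\gamma_{jj}=0$ and assume that the network is connected.

There is at least one channel, and each channel $c$ is attached to its own basis state in one cavity. The open system is described by

$${\cal H}=H-i\hat w,\qquad T_c=\frac{4w_c}{(1+w_c)^2},\qquad g_c=\frac2{T_c}-1,\tag{3}$$

where $\hat w$ is diagonal with non-zero entries $w_c>0$, and $T_c$ is the transmission probability. A cavity variable with subscript $c$ refers to the cavity that carries channel $c$.

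We consider eigenvalues $z=-i\Gamma/2$ at the band centre and write $y=\pi\Gamma/\Delta$. Then $L\equiv{\cal H}-z=H+iD$ with $D=y/2M-\hat w$. The eigenvalue density is $\rho(z)$, and averages of $K$ are conditional on an eigenvalue at $z$. As in ref. [4], the limit $M\to\infty$ is taken first, at fixed $y$.

Classically the intensities relax with the rate matrix

$$(\Lambda\phi)_j=\sum_k\gamma_{jk}(\phi_j-\phi_k)+\tfrac12\sum_{c\in j}T_c\,\phi_j .\tag{4}$$

Its lowest eigenvalue $y_0$ is the classical laser threshold. It is simple and has a positive eigenvector $\phi$, normalized by $\sum_j\phi_j=1$. The geometry will enter through

$$p=\sum_j\phi_j^2,\qquad B=\sum_{j<k}\gamma_{jk}\,\phi_j\phi_k(\phi_j-\phi_k)^2+\tfrac14\sum_cT_c^2\phi_c^4,\tag{5}$$

$$N_{\rm eff}=\frac{4B}{p^4},\qquad u=\frac{p\,(y-y_0)}{\sqrt{2B}} .\tag{6}$$

The Kac–Rice formula [9,15] states that for a function $\cal O$ of the eigenvalue and its eigenvectors

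$$\rho\,\langle{\cal O}\rangle=\frac1\pi\int d^{2nM}v\;\delta(1-|v|^2)\;\overline{\delta(Lv)\,|{\rm tr\,adj}\,L|^2\,{\cal O}} .\tag{7}$$

The long bar is the average over $H$, and adj is the adjugate. At an eigenvalue ${\rm adj}\,L\propto v\tilde v^\dagger$.

We begin with $\beta=2$. Let $v_j$ be the part of $v$ in cavity $j$, let $I_j=|v_j|^2$, and let $P=\oplus_jP_j$ project onto the orthogonal complement of all the $v_j$. With $v_c$ the component of $v$ on the basis state of channel $c$, define

$$2Mv_j^\dagger H_{jk}v_k=a_{jk}=R_{jk}-iJ_{jk},\quad \xi_{jk}=P_jH_{jk}v_k,\quad \chi_c=\sqrt{\frac{2Mw_c}{I_c}}\,v_c,\quad x_c=|\chi_c|^2 .\tag{8}$$

Here and below bond variables have $j\neq k$. At fixed $v$, the quantities $H_{jj}v_j$, $a_{jk}$, $\xi_{jk}$ and $PHP$ are independent Gaussians, apart from $a_{kj}=\bar a_{jk}$. Both $R_{jk}$ and $J_{jk}$ have variance $\gamma_{jk}I_jI_k$. For $M\to\infty$ we have $2M|\xi_{jk}|^2\to\gamma_{jk}I_k$, and the $\xi_{jk}$ become orthogonal to each other and to the channel states. Integration over the direction of $v_j$ gives $x_c$ the density $e^{-x_c/2w_c}/2w_c$.

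Write $(Lv)_j=H_{jj}v_j+q_j$ and use $H_{jj}v_j$ to remove the delta function. The components orthogonal to $v_j$ give $(M/\pi I_j)^{M-1}\exp(-M|P_jq_j|^2/I_j)$. Since $v_j^\dagger H_{jj}v_j$ is real, the parallel component gives $(M/2\pi)^{1/2}\delta({\rm Im}\,v_j^\dagger q_j)$ for $M\to\infty$. This remaining constraint balances outflow and gain in each cavity:

$$\Xi_j\equiv\sum_kJ_{jk}+I_j\sum_{c\in j}x_c=yI_j .\tag{9}$$

The volume element $\pi^MI_j^{M-1}dI_j/(M-1)!$ cancels the powers of $I_j$. We are left with the Gaussian law of the $a_{jk}$ times

$$(Me^M)^n\,dI\;\delta(\Xi-yI)\,\exp\Big[-\tfrac12\sum_{j,k}\gamma_{jk}\frac{I_k}{I_j}\Big]\prod_c e^{-g_cx_c}\frac{dx_c}{2w_c}.\tag{10}$$

Dividing eq. (9) by $I_j$ and summing over $j$ gives

$$1=\exp\Big[ny-\sum_cx_c+\sum_{j<k}J_{jk}\big(I_k^{-1}-I_j^{-1}\big)\Big].\tag{11}$$

We multiply eq. (10) by this factor and complete the squares in $J_{jk}$. The outcome is the constant $e^{ny-\sum_{j<k}\gamma_{jk}}\prod_c[2w_c(g_c+1)]^{-1}$ times a normalized average $\mathsf E$. Under $\mathsf E$ the $R_{jk}$, $J_{jk}$ are independent Gaussians with unchanged variance, the $x_c$ are independent exponentials, and

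$$\mathsf ER_{jk}=0,\qquad \mathsf EJ_{jk}=\gamma_{jk}(I_j-I_k),\qquad \mathsf Ex_c=T_c/2 .\tag{12}$$

In particular $\mathsf E\,\Xi=\Lambda I$.

The Jacobian in eq. (7) and the Petermann factor are generated by a $2\times2$ source matrix $X$. When $Lv=0$,

$$\det\Big(1\otimes H+i\sigma_3\otimes D+\frac{X}{2M}\otimes1\Big)=\frac{|{\rm tr\,adj}\,L|^2}{(2M)^2}\,(X_{11}X_{22}-KX_{12}X_{21})+O(X^3).\tag{13}$$

We write the determinant as a Grassmann integral and decouple the quartic term [17]. The average over $PHP$ then replaces $1\otimes PHP$ by $-i\oplus_jQ_j\otimes P_j$. The $Q_j$ are Hermitian $2\times2$ matrices with normalized weight proportional to $\exp[-\frac M2\sum_{j,k}(1+\gamma/2M)^{-1}_{jk}\,{\rm tr}\,Q_jQ_k]$.

Together with the factors $\det(-iQ_j)^{M-1}$, this weight confines $Q_j$ for $M\to\infty$ to

$$Q_j=\begin{pmatrix}\lambda_j&Z_j\\ \bar Z_j&-\lambda_j\end{pmatrix},\qquad m_j=(\lambda_j,Z_j)\in S^2 .\tag{14}$$

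The isolated maxima $Q_j=\pm1$ are smaller by a factor $1/M$. The two transverse Gaussian integrals leave $2Me^{-M}dm_j$, with $dm_j$ the normalized measure on the sphere.

The states of cavity $j$ contribute a further factor $\exp(-y\lambda_j+\frac i2{\rm tr}\,Q_jX)$. Each channel contributes $d_c=1+w_c^2+2w_c\lambda_c=2w_c(g_c+\lambda_c)$. Including the constant found below eq. (11), the weight at $X=0$ is $e^{S}$ with

$$S=\sum_{j<k}\gamma_{jk}(m_j\cdot m_k-1)+y\sum_j(1-\lambda_j)+\sum_c\ln\big[1-\tfrac12T_c(1-\lambda_c)\big].\tag{15}$$

What remains of the determinant is the Schur complement on the vectors $\sum_j\theta_j\otimes v_j$, $\theta_j\in\mathbb C^2$. We eliminate $H_{jj}v_j$ by $Lv=0$. The matrix in eq. (13) then maps such a vector to one with $P_j$-component

$$\sum_k(\theta_k-\theta_j)\otimes\xi_{jk}+i(1-\sigma_3)\theta_j\otimes P_j\hat wv_j .$$

Its adjoint acts in the same way with $\sigma_3\to-\sigma_3$. The inverse on the range of $P$ tends to $i(Q_c+w_c\sigma_3)/d_c$ on channel states and to $iQ_j$ on the others. The Schur complement is therefore ${\cal M}/2M$, where the $2n\times2n$ matrix $\cal M$ is defined by

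$$\begin{aligned}\theta^\dagger{\cal M}\theta={}&\sum_jI_j\theta_j^\dagger X\theta_j+\sum_{j,k}\theta_j^\dagger\big[a_{jk}\theta_k-(R_{jk}-i\sigma_3J_{jk})\theta_j\big]\\&-i\sum_{j,k}\gamma_{jk}I_k(\theta_k-\theta_j)^\dagger Q_j(\theta_k-\theta_j)-2i\sum_c\frac{I_cx_cZ_c}{g_c+\lambda_c}\,\bar\theta_{c,1}\theta_{c,2}.\end{aligned}\tag{16}$$

Its determinant must be divided by the Gram determinant $\prod_jI_j^2$. Collecting all factors, we arrive at the exact result

$$\begin{aligned}\rho\,\big(X_{11}X_{22}-\langle K\rangle X_{12}X_{21}\big)={}&\frac{4\pi}{2^n\Delta^2}\int\frac{dI\,\delta(1-\sum_jI_j)}{\prod_jI_j^2}\int dm\;e^{S}\\&\times\mathsf E\Big[\delta(\Xi-yI)\,e^{\frac i2\sum_j{\rm tr}\,Q_jX}\det{\cal M}\Big]_2 .\end{aligned}\tag{17}$$

The subscript 2 selects the terms quadratic in $X$.

For one cavity with $N$ equivalent channels, $\det{\cal M}=\det X+2iyZX_{21}/(g+\lambda)$, so that

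$$\langle K\rangle=1+y\,\frac{\int_{-1}^1d\lambda\,(1-\lambda^2)(g+\lambda)^{N-1}e^{-y\lambda}}{\int_{-1}^1d\lambda\,(g+\lambda)^Ne^{-y\lambda}} .\tag{18}$$

The substitution $t=y(g+\lambda)$ turns this into the main result of ref. [4].

To reach large conductances we fix the network, multiply every $\gamma_{jk}$ by $N$, and repeat every channel $N$ times. Then $\phi$ is unchanged, while $y_0$, $B$ and $N_{\rm eff}$ are proportional to $N$. We let $N\to\infty$ at fixed $u$, so $y-y_0=O(\sqrt N)$. Below, $C$, $C'$ and $\alpha$ are positive constants independent of $N$, and $\cal D$ is the product of the non-zero eigenvalues of $\Lambda-y_0$.

Consider first the integral over $m$. Let $f_j=\sqrt{2(1-\lambda_j)}$ be the distance of $m_j$ from the pole $\lambda=1$. The inequalities $|m_j-m_k|\ge|f_j-f_k|$ and $\ln(1-x)\le-x-x^2/2$ give the global bound

$$S\le-\tfrac12f\cdot(\Lambda-y)f-\tfrac1{32}\sum_cT_c^2f_c^4 .\tag{19}$$

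At $y=y_0$ the right-hand side is negative for every $f\neq0$, so only the neighbourhood of $Z=0$ contributes.

There we put $Z=\zeta\phi+Z_\perp$ with $Z_\perp\perp\phi$. The quadratic part of $S$ is $-\frac12Z^\dagger(\Lambda-y)Z$. At $Z_\perp=0$ and $y=y_0$ the quartic part is

$$\frac{|\zeta|^4}8\Big[-\sum_{j<k}\gamma_{jk}(\phi_j^2-\phi_k^2)^2+y_0\sum_j\phi_j^4-\tfrac12\sum_cT_c\phi_c^4-\tfrac14\sum_cT_c^2\phi_c^4\Big].$$

Multiplying $(\Lambda\phi)_j=y_0\phi_j$ by $\phi_j^3$ and summing, we have

$$y_0\sum_j\phi_j^4-\tfrac12\sum_cT_c\phi_c^4=\sum_{j<k}\gamma_{jk}(\phi_j-\phi_k)^2(\phi_j^2+\phi_j\phi_k+\phi_k^2),\tag{20}$$

so the square bracket equals $-B$. Thus $S\le C-C'N(|Z_\perp|^2+|\zeta|^4)$ near $Z=0$. On the scales $Z_\perp\sim N^{-1/2}$ and $\zeta\sim N^{-1/4}$,

$$S=-\tfrac12Z_\perp^\dagger(\Lambda-y_0)Z_\perp+2ut-t^2+o(1),\qquad t=\sqrt{B/8}\;|\zeta|^2 .\tag{21}$$

With $dm_j\simeq d^2Z_j/4\pi$, integration over $Z_\perp$ and the phase of $\zeta$ gives

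$$\int dm\,e^S\cdots\simeq\frac{p}{2^{n+1}{\cal D}}\sqrt{\frac8B}\int_0^\infty dt\,e^{2ut-t^2}\cdots .\tag{22}$$

Consider next the integral over $I$. The $a_{jk}$, and the sums of $x_c$ over the copies of a channel, are sums of $N$ independent identically distributed terms with exponential moments. A single term of $\Xi$ has a bounded density in $\mathbb R^n$, because the currents span the hyperplane $\sum_j\Xi_j=0$ and any $x_c$ supplies the remaining direction. The local central limit theorem therefore applies, uniformly on compact sets of positive $I$.

On such sets, exponential tilting bounds the density of $\Xi$ at $yI$ by $CN^{-n/2}\exp(-C'|yI-\mathsf E\Xi|^2/N)$. A bound of the same form holds if the average contains a polynomial in the fluctuations, measured in units of $\sqrt N$. Hence $I=\phi+O(N^{-1/2})$, and the fluctuations change ${\cal M}/N$ by $O(N^{-1/2})$.

The boundary of the simplex does not contribute. If $\epsilon=\min_jI_j$ is small, some bond has an intensity ratio of at least $(n\epsilon)^{-1/(n-1)}$. By eq. (10) the weight is then below $\exp(CN-C'N\epsilon^{-\alpha})$, which overcomes the inverse powers of $I_j$. The finitely many denominators $g_c+\lambda_c$ in $\det\cal M$ are cancelled by $e^S$. These bounds allow us to take $N\to\infty$ under the integral.

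As $I$ varies at fixed sum, $(\Lambda-y_0)I$ sweeps out the hyperplane orthogonal to $\phi$. The integral over $I$ thus leaves only the marginal density of $\phi\cdot\Xi$. At $I=\phi$ this variable has mean $py_0$, and its variance is exactly the $B$ of eq. (5). Therefore

$$\int dI\,\delta\Big(1-\sum_jI_j\Big)\,\mathsf E\,\delta(\Xi-yI)\simeq\frac{p\,e^{-u^2}}{{\cal D}\sqrt{2\pi B}} .\tag{23}$$

It remains to evaluate $\det\cal M$. At $X=Z=0$, $I=\phi$ and the mean values (12), eq. (16) gives ${\cal M}={\cal M}_0\oplus{\cal M}_0^\dagger$ with

$${\cal M}_0=-2i(\Lambda-y_0)\,{\rm diag}\,\phi .$$

The matrix ${\cal M}_0$ has the constant right null vector and the left null vector $\phi$. For $Z=\zeta\phi$, the last two terms of eq. (16) give $\phi\cdot{\cal M}_{12}\phi=-2iB\zeta$. Projection onto the zero modes yields, to leading order in each coefficient,

$$\det{\cal M}\simeq\frac{4^{n-1}{\cal D}^2\prod_j\phi_j^2}{p^2}\,\det\begin{pmatrix}pX_{11}&X_{12}\sum_j\phi_j^3-2iB\zeta\\X_{21}&pX_{22}\end{pmatrix}+O(X^3).\tag{24}$$

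Corrections cannot generate other terms of order $X^0$ or $X^1$. Indeed, at $X=0$ the matrix (16) has the exact right null vector $\theta_j=(1,0)$ and the exact left null vector $\theta_j=(0,1)$, for all values of the other variables. So $\det\cal M$ vanishes at $X=0$, and its linear term contains $X_{21}$ only.

That linear term combines with $\frac i2\bar\zeta X_{12}$ from the exponential in eq. (17). To leading order $\langle K\rangle$ is therefore the average of $B|\zeta|^2/p^2=\sqrt{2N_{\rm eff}}\;t$ with weight $e^{-(t-u)^2}$. We conclude that for every network

$$\begin{gathered}\langle K\rangle=\sqrt{2N_{\rm eff}}\,\big[u+F(u)+o(1)\big],\qquad F(u)=\frac{e^{-u^2}}{\sqrt\pi\,(1+{\rm erf}\,u)},\\ \rho=\frac{\pi p^2}{2B\Delta^2}\,\big[1+{\rm erf}\,u+o(1)\big].\end{gathered}\tag{25}$$

For one cavity $N_{\rm eff}=\sum_cT_c^2$, and both expressions agree with refs. [4,5], prefactors included.

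We turn to $\beta=1$. Now $L$ is symmetric and $\tilde v=\bar v$. With $r_j=v_j^Tv_j/I_j$ we have $K=|\sum_jI_jr_j|^{-2}$, so eq. (7) gives the whole distribution of $K$. We abbreviate

$$\kappa_{jk}=1-{\rm Re}\,\bar r_jr_k,\qquad \kappa_j=\kappa_{jj},\qquad h_c=\tfrac12(w_c^{-1}-w_c).$$

The projector $P_j$ now removes both $v_j$ and $\bar v_j$, and $2M\xi_{jk}^T\xi_{jk}\to\gamma_{jk}I_kr_k$. There is one more Gaussian variable per bond, $b_{jk}=2Mv_j^TH_{jk}v_k$. The current $J_{jk}$ has variance $\gamma_{jk}\kappa_{jk}I_jI_k$, and its covariance with $b_{jk}$ is $-i\gamma_{jk}I_jI_k(r_j-r_k)$.

The delta function is removed as before. Up to constants, the volume element is $(I_j\sqrt{\kappa_j})^{M-3}I_j^2\,dI_j\,d^2r_j$. The components in the span of $v_j,\bar v_j$ give $(I_j\sqrt{\kappa_j})^{-1}\delta(\Xi_j-yI_j)$. The orthogonal components give

$$(I_j\sqrt{\kappa_j})^{2-M}\exp\big[-M\big(|P_jq_j|^2-{\rm Re}\,\bar r_j\,q_j^TP_jq_j\big)/I_j\kappa_j\big].$$

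At fixed $I$ and $r$, the amplitude $\chi_c$ has density proportional to $\kappa_c^{-1/2}\exp[-(x_c-{\rm Re}\,\bar r_c\chi_c^2)/2w_c\kappa_c]$. Equation (10) is thus replaced by

$$\delta(\Xi-yI)\prod_j\frac{dI_j\,d^2r_j}{\kappa_j}\,\exp\Big[-\sum_{j,k}\frac{\gamma_{jk}\kappa_{jk}I_k}{2\kappa_jI_j}\Big]\prod_c\frac{d^2\chi_c}{\sqrt{\kappa_c}}\,\exp\Big[-\frac{g_cx_c-h_c\,{\rm Re}\,\bar r_c\chi_c^2}{\kappa_c}\Big].\tag{26}$$

We insert eq. (11) and normalize the Gaussians in $a$, $b$, $\chi$. Compared with $\beta=2$ there is an extra factor $e^{-\Phi}$, where

$$\Phi=\sum_{j<k}\frac{\gamma_{jk}}2\Big[\kappa_{jk}\Big(\frac{I_k|r_j|^2}{I_j\kappa_j}+\frac{I_j|r_k|^2}{I_k\kappa_k}\Big)-2\,{\rm Re}\,\bar r_jr_k\Big]+\frac12\sum_c\ln\Big(1+\frac{T_c^2|r_c|^4}{4\kappa_c}\Big).\tag{27}$$

The mean of $R_{jk}$ is $\gamma_{jk}O(r^2)$, and the other means are

$$\begin{aligned}&\mathsf EJ_{jk}=\gamma_{jk}\kappa_{jk}(I_j-I_k),&&\mathsf Eb_{jk}=-i\gamma_{jk}(r_j-r_k)(I_j-I_k),\\&\mathsf Ex_c=\tfrac12T_c-\tfrac14T_c^2|r_c|^2+O(r^4),&&\mathsf E\chi_c^2=\tfrac14T_c^2h_cr_c+O(r^3).\end{aligned}\tag{28}$$

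For the Jacobian we write ${\rm adj}\,L=A\,vv^T$, so that $|{\rm tr\,adj}\,L|^2=|A|^2/K$. Let $L'=PLP$ and ${\cal G}=L'^{-1}$ on the range of $P$. The Schur complement of the quadratic form $L$ on the vectors $\sum_j(\theta_jv_j+\theta'_j\bar v_j)$, with scalar $\theta_j,\theta_j'$, is ${\cal W}/2M$. Using $Lv=0$ and its complex conjugate, we find

$$\begin{aligned}{\cal W}(\theta,\theta')={}&2\sum_{j,k}\theta'_ja_{jk}(\theta_k-\theta_j)-\sum_{j<k}\big[b_{jk}(\theta_j-\theta_k)^2+\bar b_{jk}(\theta'_j-\theta'_k)^2\big]\\&+2i\sum_jI_j\theta_j'^2\Big(y\bar r_j-\sum_{c\in j}\bar\chi_c^2\Big)-2M\,s^T{\cal G}s,\\ s_j={}&\sum_k\big[(\theta_k-\theta_j)\xi_{jk}+(\theta'_k-\theta'_j)\bar\xi_{jk}\big]-2i\theta'_jP_j\hat w\bar v_j .\end{aligned}\tag{29}$$

Let ${\cal W}'$ be the matrix of this form with the row and column of $\theta_1$ deleted. Then $A\propto\det L'\det{\cal W}'/\prod_jI_j^2\kappa_j$.

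In the average over $PHP$, the second term of the GOE covariance requires a complex pairing field $Z'_j$, with the same Gaussian weight as $Z_j$. The determinant contributed by each state becomes a Pfaffian, in which $|Z_j|^2$ is replaced by $|Z_j|^2+|Z_j'|^2$. So eq. (15) still holds, with $m_j=(\lambda_j,Z_j,Z'_j)\in S^4$.

At fixed $m$, a minor of $\cal G$ times a minor of $\bar{\cal G}$ is given by Wick's theorem for the Grassmann variables. Denoting this average by $\{\cdots\}$, we have

$$\{{\cal G}_{\mu\nu}\}=i\delta_{\mu\nu}\frac{\lambda_\mu+w_\mu}{d_\mu},\qquad\{{\cal G}_{\mu\nu}\bar{\cal G}_{\mu'\nu'}\}_{\rm conn}=\frac{\delta_{\mu\mu'}\delta_{\nu\nu'}Z_\mu\bar Z_\nu+\delta_{\mu\nu'}\delta_{\nu\mu'}Z'_\mu\bar Z'_\nu}{d_\mu d_\nu}.\tag{30}$$

Here $\mu,\nu$ label states, with $w_\mu=0$ and $d_\mu=1$ off the channels. Further contractions between $\cal G$ and $\bar{\cal G}$ are at least of fourth order in $Z,Z'$. Up to a factor independent of $y$ and $K$, the exact distribution is

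$$\begin{aligned}\rho\,P(K)\propto{}&\frac1K\int dI\,\delta\Big(1-\sum_jI_j\Big)\int_{|r_j|<1}\prod_j\frac{d^2r_j}{I_j^4\kappa_j^3}\int dm\;e^{S-\Phi}\\&\times\mathsf E\big[\delta(\Xi-yI)\,\{|\det{\cal W}'|^2\}\big]\;\delta\Big(K-\big|\textstyle\sum_jI_jr_j\big|^{-2}\Big).\end{aligned}\tag{31}$$

As a check, take one cavity with ideal channels. Then $\{|\det{\cal W}'|^2\}=4y^2[|r|^2+(1-\lambda)/(1+\lambda)]$. For two channels, integration over $r$ and by parts in $\lambda$ gives

$$\langle K\rangle=1+\frac y2\,\frac{\int_{-1}^1d\lambda\,(1-\lambda)(1-\lambda^2)e^{-y\lambda}}{\int_{-1}^1d\lambda\,(1-\lambda^2)e^{-y\lambda}}=\frac{y(y-1)e^y+\sinh y}{2(y\cosh y-\sinh y)} .$$

This is eq. (4.17) of ref. [5], which was found there by analogy and tested numerically.

For large $N$ the analysis of $S$ is unchanged, except that $\zeta\in\mathbb C^2$ now has measure proportional to $t\,dt$. The new ingredient is the integral over $r$. Since $\kappa_{jk}\ge\frac12(\kappa_j+\kappa_k)\ge\sqrt{\kappa_j\kappa_k}$, the inequality of arithmetic and geometric means shows that every bond term in eq. (27) is non-negative. If $\Phi=0$, the channel terms force $r=0$ in the open cavities, and the bond terms then force $r=0$ everywhere.

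The boundary is again negligible. In eq. (26), a bond's exponent is at least $\frac14\gamma_{jk}I_k/I_j$ in magnitude, and also at least $\frac12\gamma_{jk}\sqrt{\kappa_k/\kappa_j}$. Moreover eq. (9) implies $\sum_cx_c\ge y$, and $g_c>|h_c|$, so the channels supply a factor $\exp(-C'N/\max_j\kappa_j)$. The earlier bound therefore holds with $\epsilon=\min_j(I_j,\kappa_j)$. The local limit estimates carry over to compact sets of $(I,r)$.

Near $r=0$ the quadratic part of $\Phi$ is $\frac12\sum_{j<k}\gamma_{jk}I_jI_k|r_j/I_j-r_k/I_k|^2$. We put $r=\eta I+r_\perp$, so that only $r_\perp$ appears in it. At $I=\phi$ and $r_\perp=0$, eqs. (27) and (28) give

$$\Phi=\tfrac12B|\eta|^4+O(N\eta^6),\qquad \phi\cdot\mathsf E\,\Xi=py_0-B|\eta|^2+O(N\eta^4).$$

Hence $\eta\sim N^{-1/4}$, while $r_\perp$ and $I-\phi$ are of order $N^{-1/2}$. Define $\sigma=\sqrt{2B}\,|\eta|^2$. Then $\Phi$ contributes $e^{-\sigma^2/4}$, the factor $e^{-u^2}$ in eq. (23) becomes $e^{-(u+\sigma/2)^2}$, and $K\simeq1/p^2|\eta|^2=\sqrt{N_{\rm eff}/2}\,/\sigma$.

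At $r=Z=Z'=0$, $I=\phi$ and the mean values (28), the form (29) reduces to $2\theta'\cdot{\cal M}_0\theta$. The kernel of ${\cal W}'$ is then spanned by $(\theta,\theta')=(0,\phi)$. To first order, $\det{\cal W}'$ is therefore a non-zero constant times ${\cal W}(0,\phi)$. From eqs. (28)–(30) and $h_c(1-w_c)/(1+w_c)=g_c-1$, the mean of this quantity is

$$\begin{aligned}i\bar\eta\Big[&2y_0\sum_j\phi_j^4-\sum_cT_c(1-T_c)\phi_c^4\\&-\sum_{j<k}\gamma_{jk}(\phi_j-\phi_k)^2\big((\phi_j-\phi_k)^2+\phi_j^2+\phi_k^2\big)\Big]=4iB\bar\eta,\end{aligned}\tag{32}$$

where the last step uses eq. (20). This is of order $N^{3/4}$. The neglected terms, including the fluctuations of $b$ and $\chi^2$, are of order $N^{1/2}$.

The connected contraction in eq. (30) adds to $|{\cal W}(0,\phi)|^2$ the squared length of

$$2M\sum_\mu\frac{|s_\mu|^2}{d_\mu}(Z_\mu,Z'_\mu)\simeq\zeta\Big[\sum_{j,k}\gamma_{jk}\phi_j\phi_k(\phi_j-\phi_k)^2+\tfrac12\sum_cT_c^2\phi_c^4\Big]=2B\zeta .$$

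To leading order, then,

$$\{|\det{\cal W}'|^2\}\propto4|\eta|^2+|\zeta|^2\propto\sigma+t .\tag{33}$$

The prefactor $1/K$ in eq. (31) supplies one more factor of $\sigma$. The joint weight of $\sigma$ and $t$ is thus $\sigma t(\sigma+t)\exp[-u\sigma-\sigma^2/2-(t-u)^2]$. Integrating over $t$, we find that for every network the variable $\sqrt{N_{\rm eff}/2}\,/K$ has the limiting density

$$P(\sigma)\propto\sigma\,\Big(1+2(u+\sigma)\,[u+F(u)]\Big)\,e^{-u\sigma-\sigma^2/2},\qquad\sigma>0 .\tag{34}$$

The rescaled average of $K$ converges as well, because multiplication by $K$ only removes the prefactor in eq. (31) and the same bounds apply.

At $u=0$, eqs. (25) and (34) give eq. (2), with numerical coefficients $0.798$ and $0.698$. The exponent is therefore $1/2$ in both symmetry classes, and the smaller exponent suggested in ref. [4] does not persist at large $N$. After a change of variables, the scaling function (34) coincides with the edge law of complex symmetric Gaussian matrices in ref. [9]. What is new is that this law and the law (25) govern every network, with the scales given by eq. (6).

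A diffusive wire is a chain with $2\gamma_{j,j+1}=N$ and $N$ ideal channels at each end. Its dimensionless conductance is $G=N/(n+1)$, and $\phi_j\propto\sin[\pi j/(n+1)]$. We let $n\to\infty$ after $N\to\infty$. The channel terms in eq. (5) drop out, and

$$\frac{N_{\rm eff}}{G}\to2\pi^2\int_0^1dx\,\sin^2\!\pi x\,\cos^2\!\pi x\;\left(\frac{\int_0^1dx\,\sin\pi x}{\int_0^1dx\,\sin^2\pi x}\right)^4=\frac{64}{\pi^2}.\tag{35}$$

At threshold $\langle K\rangle\simeq2.03\sqrt G$ for $\beta=2$ and $\langle K\rangle\simeq1.78\sqrt G$ for $\beta=1$. The controlling parameter is the conductance, which in a long wire is much smaller than the number $2N$ of channels.

All these results are conditional on the decay rate. The mode that actually lases is the narrowest of the $m_a$ amplified modes. For $u\ll-1$, both eq. (25) and eq. (34) give $\langle K\rangle\simeq\sqrt{N_{\rm eff}/2}\,/|u|$. The independent-mode model of ref. [4] sets $|u|\sim\sqrt{\ln m_a}$, which would give $K\sim\sqrt{N_{\rm eff}/\ln m_a}$. This last step is an estimate, since we have not derived the extreme-value statistics.

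To conclude, the square-root law for the Petermann factor extends from one cavity with broken time-reversal symmetry to any network of cavities in either symmetry class. The geometry enters only through the classical threshold and the two numbers $p$ and $B$, all of which follow from the slowest diffusion mode. Two problems remain open. One is the full distribution of $K$ in a network with $\beta=2$. The other is the evaluation of the exact formulas (17) and (31) for chains long enough to be localized.
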